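\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\V}{\mc V}
\newcommand{\K}{\mc K}
\newcommand{\M}{\mc M}
\newcommand{\D}{\mb D}
\newcommand{\BB}{\mathfrak B}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\f}{\varphi}
\newcommand{\Ins}{\mc I_u^U(\Om)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ess}{ess}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Covariant Kraus decompositions]{Covariant Kraus decompositions of quantum instruments on arbitrary value spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

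\begin{abstract}
We prove that a quantum instrument on separable Hilbert spaces which is covariant under a $\sigma$-compact locally compact group has exactly covariant pointwise Kraus operators. The value space can be any measurable space on which the group acts measurably. The Kraus operators share an invariant dense domain that depends only on the input representation, and they extend so that the Kraus formula holds for every input vector. This removes unimodularity, the type-I condition, compactness of the stabilizer, and transitivity from a theorem of Haapasalo and Pellonp\"a\"a. We characterize the extreme covariant instruments and extend the decomposition to modules. For a standard Borel value space and a second countable group, we show that all covariant instruments can be assembled from single orbits if and only if the action has a Borel transversal. Local compactness cannot be omitted: the decomposition fails for a transitive action of the infinite symmetric group.
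\end{abstract}

\maketitle

\section{Introduction}

An instrument $\Gamma$ describes both the outcome statistics of a quantum measurement and the state change that accompanies each outcome. Suppose that a group $G$ acts on the outcome space $\Om$ and, through unitary representations $U$ and $u$, on the input and output systems. If $\Gamma$ is covariant, one expects the Kraus operators at an outcome $\om$ to determine those at $g\om$. This is clear for a finite outcome space. In the continuous case there are two difficulties. The pointwise Kraus operators are in general unbounded and even non-closable \cite{holevo}. Moreover, being Radon--Nikod\'ym derivatives, they are defined only almost everywhere, whereas every single orbit may be a null set.

Davies \cite{davies} determined the covariant instruments for compact groups in finite dimension. Holevo \cite{holevo} treated Abelian groups and conjectured a general representation of the form
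\begin{equation}\label{eq:intro}
\ip{\f}{\Gamma(b,X)\psi}=\int_X\sum_j\ip{u_g\ms B_jU(g)^*\f}{b\,u_g\ms B_jU(g)^*\psi}\,d\nu(gH),
\end{equation}
written here for $\Om=G/H$. Carmeli, Heinosaari and Toigo \cite{CHT} dealt with irreducible representations and compact $H$. Haapasalo and Pellonp\"a\"a \cite[Theorem 6]{HP} proved \eqref{eq:intro}, for $\f$ and $\psi$ in a dense subspace, when $G$ is second countable, unimodular and of type I, and $H$ is compact. In \cite[Section 8]{HP} they asked for three extensions: to general groups and stabilizers, to non-transitive value spaces, and to instruments defined on modules.

Their later paper \cite{HP2} refines the Kraus operators and covers non-transitive actions of finite groups. An orbit decomposition of finite-dimensional observables with compact symmetry is given by Hayashi and Cheng \cite[Lemma 4.4]{HC}. For an arbitrary closed subgroup $H$, Cassinelli and De Vito \cite{CdV} describe covariant observables on $G/H$ by densely defined $H$-equivariant maps, in the tradition of Poulsen \cite{poulsen} and \O rsted \cite{orsted}. The transitive case on a dense domain is therefore close to known results, and we do not regard it as the main point of this paper.

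Our main result, Theorem \ref{th:main}, applies to every $\sigma$-compact locally compact group and every measurable $G$-space. It provides Kraus operators whose covariance relation holds for \emph{all} $g$ and \emph{all} $\om$, and a Kraus formula that holds for \emph{all} input vectors. To our knowledge the latter is new even under the assumptions of \cite{HP}. Two stronger statements suggest themselves: that every covariant instrument is an integral of expressions \eqref{eq:intro} over orbits, and that local compactness is unnecessary. For standard Borel spaces of second countable groups, we show that the first holds precisely when there is a Borel transversal (Theorem \ref{th:orbits}). The second is false (Theorem \ref{th:counter}).

The proof uses no Plancherel theory, but several of its ingredients are known. Choi states relative to a faithful state were applied to covariant channels by Haapasalo \cite{choi}, most effectively when that state is invariant. We use instead a state whose square root has invariant range. This is a Hilbert--Schmidt rigging of Gelfand--Kostyuchenko type (cf.\ \cite{bernstein}). Exceptional sets are removed by taking essential values over the group, a standard device of ergodic theory \cite[Appendix B]{zimmer}. Cocycles for non-transitive imprimitivity systems are classical as well \cite{ramsay,varadarajan}.

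Section \ref{sec:def} fixes the notation, and Section \ref{sec:domain} constructs the invariant domain. The main theorem and the extremality criterion (Theorem \ref{th:ext}) are proved in Section \ref{sec:main}. Section \ref{sec:orbits} treats transitive value spaces, decompositions over orbits, and modules. Section \ref{sec:polish} concerns groups that are not locally compact. A lemma on essential values is proved in the appendix.

\section{Notations and definitions}\label{sec:def}

Except in Section \ref{sec:polish}, $G$ is a $\sigma$-compact locally compact Hausdorff group with its Borel $\sigma$-algebra and a left Haar measure $dg$. We fix a measurable space $(\Om,\Sigma)$ with a jointly measurable action $G\times\Om\to\Om$. We also fix non-zero separable Hilbert spaces $\V$ and $\K$ with strongly continuous unitary representations $g\mapsto U(g)$ and $g\mapsto u_g$. Projective representations of second countable groups are included by passing to a central extension.

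Inner products are linear in the second argument. We write $\mc L(\V)$ and $\mc T(\V)$ for the bounded and the trace-class operators. A \emph{state} is a positive operator of trace one, and it is \emph{faithful} if it is injective. Separable Banach spaces carry their Borel $\sigma$-algebras. A function with values in the bounded operators between separable Hilbert spaces is called measurable if its matrix elements are measurable.

An \emph{instrument} is a map $\Gamma:\mc L(\K)\times\Sigma\to\mc L(\V)$ which is normal and completely positive in the first argument, weakly $\sigma$-additive in the second, and satisfies $\Gamma(I,\Om)=I$. It is \emph{covariant} if
\[
\Gamma(u_gbu_g^*,gX)=U(g)\Gamma(b,X)U(g)^*,\qquad g\in G,\quad b\in\mc L(\K),\quad X\in\Sigma.
\]
The convex set of covariant instruments is denoted by $\Ins$. \emph{Observables} are the case $\K=\mb C$.

Let $(e_j)$ be the standard basis of $\ell^2$. For $n\in\{0,1,\ldots,\infty\}$, let $\M_n$ be the closed span of the $e_j$ with $1\le j<n+1$. Operators on $\M_n$ are extended by zero to $\ell^2$. Their transposes $E^T$ and complex conjugates $\overline E$ refer to this basis. The \emph{Kraus operators} $\ms B_j$ of a linear map $\Lambda$ with values in $\K\otimes\M_n$ are defined by $\Lambda\f=\sum_j\ms B_j\f\otimes e_j$, so that
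\[
\ip{\Lambda\f}{(b\otimes I)\Lambda\psi}=\sum_j\ip{\ms B_j\f}{b\,\ms B_j\psi}.
\]

We use two facts on Bochner integrals \cite[Sections III.3 and V.2]{DU}. First, a measure of bounded variation with values in a separable dual space, such as $\mc T(\V)$, has a density with respect to any $\sigma$-finite measure for which it is absolutely continuous. Second, let $f$ be Bochner integrable on a probability space and measurable for the $\sigma$-algebra generated by an increasing sequence of $\sigma$-algebras $\Sigma_m$. Then its conditional expectations given $\Sigma_m$ converge to $f$ in norm almost everywhere (the \emph{martingale theorem}).

\section{An invariant domain and the Choi measure}\label{sec:domain}

A representation of a non-compact group need not have an invariant state. The following substitute is always available.

\begin{lemma}\label{le:state}
There are a faithful state $\sigma$ on $\V$ and operators $A_g\in\mc L(\V)$ such that
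\[
U(g)\sigma^{1/2}=\sigma^{1/2}A_g,\qquad g\in G,
\]
and $g\mapsto A_g^*$ is locally bounded and strongly continuous.
\end{lemma}

\begin{proof}
Choose compact neighbourhoods $Q_1\subset Q_2\subset\cdots$ of the identity whose interiors cover $G$, and finite sets $F_m$ with $Q_1Q_m\subset F_mQ_1$. Put $t_m=4^{-m}/\#F_m$ and
\[
w=\sum_{k=1}^\infty\ \sum_{m_1,\ldots,m_k\ge1}t_{m_1}\cdots t_{m_k}\,\chi_{Q_{m_1}\cdots Q_{m_k}}.
\]
This function is strictly positive, and $w(gx)\ge t_mw(x)$ for $g\in Q_m$. The inclusions
\[
Q_{m_1}\cdots Q_{m_k}\subset Q_1Q_{m_1}\cdots Q_{m_k}\subset F_{m_1}\cdots F_{m_k}Q_1
\]
show that $\int w\,dg\le\sum_k3^{-k}\int_{Q_1}dg<\infty$. Normalize $w$ to have integral one, pick a faithful state $\sigma_0$, and define the faithful state
\[
\sigma=\int_Gw(x)U(x)\sigma_0U(x)^*\,dx .
\]
For $g\in Q_m$ we have $w(g^{-1}x)\le t_m^{-1}w(x)$, and hence $U(g)\sigma U(g)^*\le t_m^{-1}\sigma$. Thus $\sigma^{1/2}\f\mapsto\sigma^{1/2}U(g)^*\f$ extends to an operator $A_g^*$ of norm at most $t_m^{-1/2}$. The map $g\mapsto A_g^*$ is strongly continuous on the dense range of $\sigma^{1/2}$, hence on $\V$. Taking adjoints gives the stated identity.
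\end{proof}

We fix $\sigma$ and put $\D=\sigma^{1/2}\V$. This subspace is dense and $U$-invariant, and it does not depend on $u$ or $\Om$.

Let $\BB$ be the separable Hilbert space of linear maps $\ms B:\D\to\K$ for which $\ms B\sigma^{1/2}$ is a Hilbert--Schmidt operator, with norm $\|\ms B\sigma^{1/2}\|_2$. For $g\in G$ and $\f\in\D$ define
\[
R_g\ms B=u_g\ms BU(g)^*,\qquad P_\f\ms B=\ms B\f .
\]
Since $(R_g\ms B)\sigma^{1/2}=u_g\ms B\sigma^{1/2}A_{g^{-1}}$, the map $R$ is a locally bounded representation of $G$ on $\BB$. It is strongly continuous, as one checks first for $\ms B$ of rank one. Consequently $(g,T)\mapsto R_gTR_g^*$ is continuous on $G\times\mc T(\BB)$.

The operators $P_\f:\BB\to\K$ satisfy $\|P_{\sigma^{1/2}\xi}\|\le\|\xi\|$ and $P_\f R_g=u_gP_{U(g)^*\f}$. The vectors $P_\f^*k$, $k\in\K$, are total in $\BB$. Therefore any $T\in\mc T(\BB)$ is determined by the numbers $\tr[TP_\f^*bP_\psi]$.

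\begin{lemma}\label{le:choi}
For each $\Gamma\in\Ins$ there is a unique measure $\mathbf C:\Sigma\to\mc T(\BB)$, the \emph{Choi measure} of $\Gamma$, such that
\begin{equation}\label{eq:choi}
\tr[\mathbf C(X)P_\f^*bP_\psi]=\ip{\f}{\Gamma(b,X)\psi},\qquad\f,\psi\in\D,\quad b\in\mc L(\K).
\end{equation}
It satisfies $\mathbf C(X)\ge0$, $\tr[\mathbf C(X)]=\tr[\sigma\Gamma(I,X)]$, and $\mathbf C(gX)=R_g\mathbf C(X)R_g^*$.
\end{lemma}

\begin{proof}
Let $(\xi_m)$ be an orthonormal basis of $\V$, and put $\f_m=\sigma^{1/2}\xi_m$ and $\Psi=\sum_m\f_m\otimes\xi_m$. Identify $\BB$ with $\K\otimes\V$ through $\ms B\mapsto\sum_m\ms B\f_m\otimes\xi_m$. Using the predual of $\Gamma(\cdot,X)$, define
\[
\mathbf C(X)=\big(\Gamma(\cdot,X)_*\otimes\mathrm{id}\big)(|\Psi\rangle\langle\Psi|).
\]
This operator is positive and has the stated trace. Being additive in $X$, it is then $\sigma$-additive in trace norm. As $P_{\f_m}^*bP_{\f_l}=b\otimes|\xi_m\rangle\langle\xi_l|$, equation \eqref{eq:choi} holds for $\f=\f_m$ and $\psi=\f_l$. It extends to $\D$ by linearity and the bound on $P_\f$. Finally,
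\[
\tr[R_g\mathbf C(X)R_g^*P_\f^*bP_\psi]=\ip{U(g)^*\f}{\Gamma(u_g^*bu_g,X)U(g)^*\psi}=\ip{\f}{\Gamma(b,gX)\psi},
\]
which proves the last claim.
\end{proof}

Linear maps $\Lambda:\D\to\K\otimes\M_n$ with $\Lambda\sigma^{1/2}$ Hilbert--Schmidt correspond bijectively to Hilbert--Schmidt operators $L:\M_n\to\BB$ through $Le_j=\ms B_j$. For $E\in\mc L(\M_n)$, the operator $R_gLE$ corresponds to $(u_g\otimes E^T)\Lambda U(g)^*$, and
\begin{equation}\label{eq:dict}
\tr[LEL^*P_\f^*bP_\psi]=\ip{\Lambda\f}{(b\otimes E^T)\Lambda\psi}.
\end{equation}
Injectivity of $L$ means that the $\ms B_j$ satisfy no non-trivial square-summable linear relation.

\begin{lemma}\label{le:factor}
Let $L:\M_n\to\BB$ and $L':\M_{n'}\to\BB$ be bounded and injective.
\begin{itemize}
\item[(a)] If $LL^*=L'L'^*$, then $n=n'$ and $L=L'v$ for a unique unitary $v$.
\item[(b)] If $-LL^*\le T\le LL^*$, then $T=LEL^*$ for a unique $E\in\mc L(\M_n)$, and $E$ is a self-adjoint contraction.
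\end{itemize}
If the data depend measurably on a parameter, then so do $v$ and $E$.
\end{lemma}

\begin{proof}
The operators $L^*$ and $L'^*$ have dense ranges. So $v$ and $E$ are defined, and determined, by $vL^*x=L'^*x$ and $\ip{L^*x}{EL^*x'}=\ip{x}{Tx'}$. Put $L_m=(L^*L+1/m)^{-1}L^*$, and define $L_m'$ likewise. Then $L_mL\to I$ and $L'_mL'\to I$ strongly. Hence $v=\lim_mL'_mL$ and $E=\lim_mL_mTL_m^*$ weakly, which proves measurability.
\end{proof}

\section{Covariant instruments in the case of a locally compact group}\label{sec:main}

\begin{defi}\label{de:field}
A \emph{covariant Kraus field} consists of a $\sigma$-finite measure $\nu$ on $\Sigma$, an invariant measurable function $n:\Om\to\{0,1,\ldots,\infty\}$, jointly measurable functions $\rho(g,\om)\in(0,\infty)$ and $y(g,\om)$, where $y(g,\om)$ is unitary on $\M_{n(\om)}$, and linear maps
\[
\Lambda_\om:\D_\om\to\K\otimes\M_{n(\om)},\qquad\Lambda_\om\f=\sum_j\ms B_j(\om)\f\otimes e_j,
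\]
on subspaces $\D_\om\subset\V$. These are subject to the following conditions.
\begin{itemize}
\item[(K1)] For all $g,h\in G$, $\om\in\Om$, and $X\in\Sigma$, we have $\nu(gX)=\int_X\rho(g,\cdot)\,d\nu$ and
\[
\rho(gh,\om)=\rho(g,h\om)\rho(h,\om),\qquad y(gh,\om)=y(g,h\om)y(h,\om).
\]
\item[(K2)] For all $g\in G$ and $\om\in\Om$, we have $U(g)\D_\om=\D_{g\om}$ and
\[
\rho(g,\om)^{1/2}\Lambda_{g\om}U(g)=\big(u_g\otimes y(g,\om)\big)\Lambda_\om .
\]
\item[(K3)] The set $\{(\om,\f)\,|\,\f\in\D_\om\}\subset\Om\times\V$ is measurable, and $(\om,\f)\mapsto\Lambda_\om\f$ is measurable on it.
\item[(K4)] Every $\f\in\V$ belongs to $\D_\om$ for $\nu$-a.a.\ $\om$, and $\int_\Om\|\Lambda_\om\f\|^2\,d\nu(\om)=\|\f\|^2$.
\end{itemize}
The field is \emph{minimal} if $n>0$ almost everywhere and, for every $\om$, the domain $\D_\om$ contains $\D$, the operator $\Lambda_\om\sigma^{1/2}$ is Hilbert--Schmidt, and the operator $L(\om):\M_{n(\om)}\to\BB$ corresponding to $\Lambda_\om|_\D$ is injective.
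\end{defi}

For a minimal field, $L$ is measurable by (K3), and the restriction of the identity in (K2) to $\D$ is equivalent to
\begin{equation}\label{eq:Lcov}
R_gL(\om)=\rho(g,\om)^{1/2}L(g\om)\overline{y(g,\om)}.
\end{equation}

\begin{theor}\label{th:main}
{\rm(a)} Every covariant Kraus field defines an instrument $\Gamma\in\Ins$ through
\begin{equation}\label{eq:main}
\ip{\f}{\Gamma(b,X)\psi}=\int_X\sum_{j=1}^{n(\om)}\ip{\ms B_j(\om)\f}{b\,\ms B_j(\om)\psi}\,d\nu(\om)
\end{equation}
for all $\f,\psi\in\V$, $b\in\mc L(\K)$, and $X\in\Sigma$.

{\rm(b)} Every $\Gamma\in\Ins$ is defined by a minimal covariant Kraus field. One can take $\nu(X)=\tr[\sigma\Gamma(I,X)]$ and arrange that, for every $\om$, the function $\rho(\cdot,\om)$ is continuous and $y(\cdot,\om)$ restricts to a strongly continuous representation of the stabilizer of $\om$.

{\rm(c)} Two minimal fields define the same instrument if and only if their measures $\nu,\nu'$ are equivalent and, for all $\om$ in an invariant measurable set of full measure, $n(\om)=n'(\om)$ and
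\[
\Lambda'_\om|_\D=t(\om)^{1/2}\big(I\otimes v(\om)\big)\Lambda_\om|_\D .
\]
Here $t$ is a version of $d\nu/d\nu'$ and $v$ is a measurable field of unitaries.
\end{theor}

\begin{proof}
(a) By (K3) and (K4), $(W\f)(\om)=\Lambda_\om\f$ defines an isometry $W:\V\to\K\otimes L^2(\nu;\ell^2)$. Equation \eqref{eq:main} says that $\Gamma(b,X)=W^*(b\otimes\chi_X)W$, so $\Gamma$ is an instrument. By (K1) and (K2),
\begin{align*}
&\ip{U(g)\f}{\Gamma(u_gbu_g^*,gX)U(g)\psi}\\
&\quad=\int_X\rho(g,\om)\ip{\Lambda_{g\om}U(g)\f}{(u_gbu_g^*\otimes I)\Lambda_{g\om}U(g)\psi}\,d\nu(\om)=\ip{\f}{\Gamma(b,X)\psi}.
\end{align*}

(b) \emph{Step 1: an exactly covariant density.} The variation of the Choi measure $\mathbf C$ is the probability measure $\nu(X)=\tr[\sigma\Gamma(I,X)]$. Let $C:\Om\to\mc T(\BB)$ be a density of $\mathbf C$ with respect to $\nu$. Taking traces, and testing on a countable dense subset of $\BB$, we see that $C(\om)$ is a state almost everywhere. We may assume that it is a state everywhere.

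The group acts continuously on the states of $\BB$ by
\[
g\cdot T=R_gTR_g^*/\tr[R_gTR_g^*].
\]
Put $\rho(g,\om)=\tr[R_gC(\om)R_g^*]$. This is strictly positive, jointly measurable, and continuous in $g$. Taking traces in $\mathbf C(gX)=R_g\mathbf C(X)R_g^*$ gives $\nu(gX)=\int_X\rho(g,\cdot)\,d\nu$. The same identity then reads
\[
\int_X\rho(g,\om)C(g\om)\,d\nu(\om)=\int_XR_gC(\om)R_g^*\,d\nu(\om).
\]
So, for each $g$, we have $C(g\om)=g\cdot C(\om)$ for a.a.\ $\om$.

Apply Lemma \ref{le:ess} of the appendix to $F_0(g,\om)=g^{-1}\cdot C(g\om)$. Since $F_0(g,h\om)=h\cdot F_0(gh,\om)$, the essential value $\ess F_0$ is defined on an invariant set $\Om_0\in\Sigma$ of full measure, is equivariant there, and equals $C$ almost everywhere. Replace $C$ by $\ess F_0$ and redefine $\rho$ accordingly. Then
\begin{equation}\label{eq:Ccov}
\rho(g,\om)C(g\om)=R_gC(\om)R_g^*,\qquad g\in G,\quad\om\in\Om_0,
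\end{equation}
and the cocycle identity for $\rho$ follows. Until the end of Step 4 we work on $\Om_0$.

\emph{Step 2: Kraus operators on $\D$.} Let $(x_m)$ be dense in $\BB$. Apply the Gram--Schmidt procedure to the vectors $C(\om)x_m$, omitting dependent ones. This shows that the rank $n(\om)\ge1$ of $C(\om)$ is measurable, and it gives a measurable orthonormal basis $(f_j(\om))$ of the closure of the range. Put $L(\om)e_j=C(\om)^{1/2}f_j(\om)$. Then $L(\om)$ is injective on $\M_{n(\om)}$ and $L(\om)L(\om)^*=C(\om)$.

By \eqref{eq:Ccov} and Lemma \ref{le:factor}(a), $n$ is invariant and there are unique unitaries $y(g,\om)$ satisfying \eqref{eq:Lcov}. They are jointly measurable, and uniqueness gives the cocycle identity. If $h\om=\om$, then
\[
\ip{L(\om)^*x}{\overline{y(h,\om)}c}=\rho(h,\om)^{-1/2}\ip{x}{R_hL(\om)c},\qquad x\in\BB,\quad c\in\M_{n(\om)}.
\]
Thus $y(\cdot,\om)$ is weakly, hence strongly, continuous on the stabilizer.

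Let $\Lambda^0_\om:\D\to\K\otimes\M_{n(\om)}$ correspond to $L(\om)$. These maps satisfy the identity in (K2) on $\D$. By \eqref{eq:choi} and \eqref{eq:dict}, they satisfy \eqref{eq:main} for $\f,\psi\in\D$. In particular, $(W\f)(\om)=\Lambda^0_\om\f$ extends to an isometry $W:\V\to L^2(\nu;\K\otimes\ell^2)$, and $\Gamma(b,X)=W^*(b\otimes\chi_X)W$. For each $\f\in\V$ and $g\in G$, we have almost everywhere $(W\f)(\om)\in\K\otimes\M_{n(\om)}$ and
\begin{equation}\label{eq:Wcov}
\rho(g,\om)^{1/2}\big(WU(g)\f\big)(g\om)=\big(u_g\otimes y(g,\om)\big)(W\f)(\om).
\end{equation}
Indeed, both statements hold for $\f\in\D$ and are preserved under $L^2$-limits.

\emph{Step 3: a measurable extension.} The function $\om\mapsto\Lambda^0_\om\sigma^{1/2}$ is measurable and takes values in the unit sphere of a separable Hilbert--Schmidt class. Choose finite algebras $\Sigma_1\subset\Sigma_2\subset\cdots$ of measurable subsets of $\Om_0$ such that this function is measurable for the $\sigma$-algebra $\Sigma_\infty$ they generate. By density of $\D$, every $W\f$ has a $\Sigma_\infty$-measurable version.

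Let $\Lambda_\om^{(m)}\f$ be the mean of $W\f$ over the atom of $\Sigma_m$ containing $\om$, or zero if that atom is null. Put
\[
\Lambda^\infty_\om\f=\lim_{m\to\infty}\Lambda^{(m)}_\om\f
\]
if the limit exists in norm. Otherwise put $\Lambda^\infty_\om\f=*$, where $*$ means `undefined'. This function is jointly measurable in $(\om,\f)$. For fixed $\om$, it is defined on a subspace and is linear there. Apply the martingale theorem first to $W\f$ and then to $\om\mapsto\Lambda^0_\om\sigma^{1/2}$. We obtain:
\begin{itemize}
\item[(i)] for each $\f\in\V$, $\Lambda^\infty_\om\f=(W\f)(\om)$ for a.a.\ $\om$;
\item[(ii)] there is a measurable set $\Om_1\subset\Om_0$ of full measure such that $\Lambda^\infty_\om\f=\Lambda^0_\om\f$ for all $\om\in\Om_1$ and all $\f\in\D$.
\end{itemize}

\emph{Step 4: making the extension covariant.} Define the measurable function
\begin{equation}\label{eq:F}
F(g,\om,\f)=\rho(g,\om)^{1/2}\big(u_g\otimes y(g,\om)\big)^*\Lambda^\infty_{g\om}U(g)\f,
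\end{equation}
with value $*$ when $\Lambda^\infty_{g\om}U(g)\f=*$. Let $\D_\om$ consist of those $\f$ for which $F(\cdot,\om,\f)$ is Haar-almost everywhere equal to a constant vector, and let $\Lambda_\om\f$ be that vector. Then $\D_\om$ is a subspace, and $\Lambda_\om$ is linear with values in $\K\otimes\M_{n(\om)}$. Lemma \ref{le:ess}(a) gives (K3). The cocycle identities give
\[
F\big(g,h\om,U(h)\f\big)=\rho(h,\om)^{-1/2}\big(u_h\otimes y(h,\om)\big)F(gh,\om,\f),
\]
where the two sides are undefined at the same points. So (K2) follows from Lemma \ref{le:ess}(c).

Fix $\f\in\V$. By (i), \eqref{eq:Wcov}, and the quasi-invariance of $\nu$, for each $g$ we have $F(g,\om,\f)=(W\f)(\om)$ for a.a.\ $\om$. Lemma \ref{le:ess}(b) shows that $\f\in\D_\om$ and $\Lambda_\om\f=(W\f)(\om)$ for a.a.\ $\om$. This proves (K4) and \eqref{eq:main}.

Finally, let $\Om_2=\{\om\in\Om_0\,|\,g\om\in\Om_1\text{ for a.a. }g\}$. This set is invariant, and by Fubini's theorem it is measurable and of full measure. If $\om\in\Om_2$ and $\f\in\D$, then (ii) and the covariance of $\Lambda^0$ give $F(g,\om,\f)=\Lambda^0_\om\f$ for a.a.\ $g$. Thus $\Lambda_\om$ extends $\Lambda^0_\om$. On the invariant null set $\Om\setminus\Om_2$, put $n=0$, $\rho=1$, $\D_\om=\V$, and $\Lambda_\om=0$. The resulting field has all the stated properties.

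(c) For a minimal field, (K4) gives $\int\tr[LL^*]\,d\nu=\tr[\sigma]=1$. By \eqref{eq:dict}, $LL^*$ is then a $\nu$-density of the Choi measure, and it is non-zero almost everywhere. If two such fields define the same instrument, their measures are therefore equivalent. Moreover, the set where $LL^*\neq0$ and $L'L'^*=tLL^*$ for some $t>0$ has full measure, and $t=\tr[L'L'^*]/\tr[LL^*]$ is a version of $d\nu/d\nu'$. This set is measurable, and it is invariant by \eqref{eq:Lcov}. Lemma \ref{le:factor}(a) supplies the unitaries. The converse follows from \eqref{eq:main} and the density of $\D$.
\end{proof}

\begin{rem}
The full domains $\D_\om$ must be allowed to depend on $\om$. Otherwise (K4) forces $\D_\om=\V$, and the Borel linear maps $\Lambda_\om$ are bounded. Then $\|\Gamma(I,X)\|\le c^2\nu(X)$ whenever $\|\Lambda_\om\|\le c$ on $X$. This is impossible for the position observable on $L^2(\mb R)$: every set of positive Lebesgue measure has subsets $X$ of positive Lebesgue measure with $\nu(X)$ arbitrarily small, and for these $\|\Gamma(I,X)\|=1$.
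\end{rem}

\subsection{Extreme points}

Fix a minimal field for $\Gamma\in\Ins$. Let $\mc N$ be the $*$-algebra of bounded measurable fields $E(\om)\in\mc L(\M_{n(\om)})$ such that
\[
E(g\om)y(g,\om)=y(g,\om)E(\om)\qquad\text{for all }g\in G,\ \om\in\Om .
\]
The next result is a pointwise form, without exceptional sets in the covariance condition, of the criterion in \cite[Theorem 4]{HP}.

\begin{theor}\label{th:ext}
The instrument $\Gamma$ is extreme in $\Ins$ if and only if every $E\in\mc N$ with
\begin{equation}\label{eq:ext}
\int_\Om\ip{\Lambda_\om\f}{(I\otimes E(\om))\Lambda_\om\f}\,d\nu(\om)=0,\qquad\f\in\D,
\end{equation}
vanishes almost everywhere.
\end{theor}

\begin{proof}
Suppose that $E\in\mc N$ satisfies \eqref{eq:ext} and does not vanish almost everywhere. Passing to its real or imaginary part and rescaling, we may assume $-I\le E\le I$. By continuity, \eqref{eq:ext} holds for all $\f\in\V$. Hence the maps $(I\otimes(I\pm E(\om))^{1/2})\Lambda_\om$ form covariant Kraus fields. They define $\Gamma^\pm\in\Ins$ with $\Gamma=\frac12(\Gamma^++\Gamma^-)$. The difference of the Choi measures of $\Gamma^+$ and $\Gamma$ has density $LE^TL^*$, which is non-zero wherever $E$ is. So $\Gamma$ is not extreme.

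Conversely, let $\Gamma=\frac12(\Gamma^++\Gamma^-)$ with $\Gamma^\pm\in\Ins$ and $\Gamma^+\ne\Gamma$. The Choi measures satisfy $-\mathbf C\le\mathbf C^+-\mathbf C\le\mathbf C$. Thus $\mathbf C^+-\mathbf C$ has a density $T$, which we can choose with $-LL^*\le T\le LL^*$ everywhere. As in Step 1 above, for each $g$,
\begin{equation}\label{eq:Tcov}
\rho(g,\om)T(g\om)=R_gT(\om)R_g^*
\end{equation}
for a.a.\ $\om$. Apply Lemma \ref{le:ess} to $F_1(g,\om)=\rho(g,\om)R_{g^{-1}}T(g\om)R_{g^{-1}}^*$. By \eqref{eq:Lcov}, this operator lies between $\pm L(\om)L(\om)^*$, and
\[
F_1(g,h\om)=\rho(h,\om)^{-1}R_hF_1(gh,\om)R_h^* .
\]
Replace $T$ by $\ess F_1$ where that exists and by zero elsewhere. The bounds are preserved, and \eqref{eq:Tcov} now holds for all $g$ and $\om$.

By Lemma \ref{le:factor}(b), $T=LE^TL^*$ for a measurable field $E$ of self-adjoint contractions. Equations \eqref{eq:Lcov} and \eqref{eq:Tcov} and the uniqueness in that lemma give $E\in\mc N$. Since $\Gamma^+\neq\Gamma$, the field $E$ does not vanish almost everywhere. Since $\Gamma^+(I,\Om)=\Gamma(I,\Om)$, equation \eqref{eq:dict} yields \eqref{eq:ext}.
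\end{proof}

\section{Transitive value spaces, orbits, and modules}\label{sec:orbits}

In this section $G$ is second countable and $\Om$ is a standard Borel space. Such an $\Om$ embeds equivariantly as a Borel subset of a compact metric $G$-space \cite[Chapter V]{varadarajan}. Thus the stabilizers $G_z$ are closed, the orbit equivalence relation is Borel, and each orbit $Gz$ is Borel isomorphic to $G/G_z$.

We recall some facts from \cite[Section 2.6]{folland}. For a closed subgroup $H$, let $\delta_H=\Delta_H/\Delta_G|_H$ be the quotient of the modular functions. A \emph{rho-function} is a continuous $r:G\to(0,\infty)$ with $r(gh)=\delta_H(h)r(g)$. It determines a quasi-invariant measure $\nu_r$ on $G/H$ by
\[
\int_Gf(g)r(g)\,dg=\int_{G/H}\int_Hf(gh)\,dh\,d\nu_r(gH),\qquad f\in C_c(G).
\]
A set is $\nu_r$-null if and only if its preimage in $G$ is Haar null. For functions satisfying $f(gh)=\delta_H(h)f(g)$ we write
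\[
\oint_{G/H}f(g)\,d\dot g=\int_{G/H}\frac{f(g)}{r(g)}\,d\nu_r(gH).
\]
This integral is left invariant and independent of $r$. Rescaling the Haar measure of $H$ multiplies it by a constant. If $\delta_H=1$, it is integration against an invariant measure.

\begin{defi}
Let $z\in\Om$ and $H=G_z$. A \emph{seed at $z$} is a Borel linear map $\Lambda:\mb E\to\K\otimes\M_n$ on a $U(H)$-invariant Borel subspace $\mb E\subset\V$, together with a strongly continuous unitary representation $\pi$ of $H$ on $\M_n$, such that
\begin{equation}\label{eq:seed}
\Lambda U(h)=\delta_H(h)^{-1/2}\big(u_h\otimes\pi(h)\big)\Lambda,\qquad h\in H.
\end{equation}
With $\ms B_j$ the Kraus operators of $\Lambda$, we put
\begin{equation}\label{eq:orbit}
\Gamma_\Lambda(b,X;\f,\psi)=\oint_{G/H}\chi_X(gz)\sum_j\ip{u_g\ms B_jU(g)^*\f}{b\,u_g\ms B_jU(g)^*\psi}\,d\dot g
\end{equation}
whenever the integrand is defined for a.a.\ $g$ and is integrable.
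\end{defi}

\begin{lemma}\label{le:orbit}
Consider a field as in Theorem \ref{th:main}(b) and a point $z\in\Om$. Let $\mu$ be a probability measure concentrated on $Gz$ such that $\mu(gX)=\int_X\rho(g,\cdot)\,d\mu$ for all $g$ and $X$. Then $\Lambda_z$ is a seed at $z$ with $\pi=y(\cdot,z)|_{G_z}$. For a suitable normalization of $\oint$,
\[
\int_X\ip{\Lambda_\om\f}{(b\otimes I)\Lambda_\om\psi}\,d\mu(\om)=\Gamma_{\Lambda_z}(b,X;\f,\psi)
\]
whenever the left-hand side exists.
\end{lemma}

\begin{proof}
Put $H=G_z$ and $r=\rho(\cdot,z)$. Then $r$ is continuous, $r(xg)=\rho(x,gz)r(g)$, and $r(gh)=r(g)r(h)$ for $h\in H$. By the first identity and the assumption on $\mu$, the non-zero positive functional
\[
m(f)=\int_{G/H}\int_H\frac{f(gh)}{r(gh)}\,dh\,d\mu(gH),\qquad f\in C_c(G),
\]
is left invariant. After rescaling $dh$, it is the Haar integral of $G$. So $m(f(\cdot\,k))=\Delta_G(k)^{-1}m(f)$ for $k\in H$. The defining formula gives $m(f(\cdot\,k))=r(k)\Delta_H(k)^{-1}m(f)$. Hence $r|_H=\delta_H$, so $r$ is a rho-function and $\mu=\nu_r$. Both claims now follow from (K2) in the form
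\[
\Lambda_{gz}=r(g)^{-1/2}\big(u_g\otimes y(g,z)\big)\Lambda_zU(g)^*.\qedhere
\]
\end{proof}

\begin{theor}\label{th:trans}
Let $H$ be any closed subgroup of $G$, let $\Om=G/H$, and let $z=H$.

{\rm(a)} A map $\Gamma:\mc L(\K)\times\Sigma\to\mc L(\V)$ belongs to $\Ins$ if and only if there is a seed $\Lambda:\mb E\to\K\otimes\M_n$ at $z$ such that, for all $\f,\psi\in\V$, we have $U(g)^*\f\in\mb E$ for a.a.\ $g$,
\[
\oint_{G/H}\|\Lambda U(g)^*\f\|^2\,d\dot g=\|\f\|^2,\qquad\text{and}\qquad\ip{\f}{\Gamma(b,X)\psi}=\Gamma_\Lambda(b,X;\f,\psi).
\]
For $\Gamma\in\Ins$, the seed can be chosen so that $\D\subset\mb E$ and the next two statements hold.

{\rm(b)} The instrument $\Gamma$ is extreme in $\Ins$ if and only if $E=0$ is the only bounded operator commuting with $\pi$ that satisfies
\[
\oint_{G/H}\ip{\Lambda U(g)^*\f}{(I\otimes E)\Lambda U(g)^*\f}\,d\dot g=0,\qquad\f\in\D .
\]

{\rm(c)} Let $\Theta$ be a linear map from a $U$-invariant subspace $\mb V\subset\V$ into a Hilbert space. Suppose that, for all $\f,\psi\in\mb V$ and $X\in\Sigma$, the map $g\mapsto\Theta U(g)^*\f$ is continuous and
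\[
\ip{\f}{\Gamma(I,X)\psi}=\oint_{G/H}\chi_X(gz)\ip{\Theta U(g)^*\f}{\Theta U(g)^*\psi}\,d\dot g .
\]
Then $\mb V\subset\mb E$.
\end{theor}

\begin{proof}
(a) Let $\Gamma\in\Ins$, and take the field constructed in the proof of Theorem \ref{th:main}(b). By transitivity, $\Om_0=\Om_2=\Om$. In Step 3, choose the algebras $\Sigma_m$ so that their union generates $\Sigma$ and contains compact sets $X_1,X_2,\ldots$ covering $\Om$. Lemma \ref{le:orbit} with $\mu=\nu$ shows that $\Lambda=\Lambda_z$ and $\mb E=\D_z$ have the required properties. We use the normalization of $\oint$ from that lemma; any other one only rescales $\Lambda$.

Conversely, given a seed, choose a rho-function $r$ and a Borel section $s:\Om\to G$. Put $\nu=\nu_r$, $\rho(g,\om)=r(gs(\om))/r(s(\om))$, $y(g,\om)=\pi\big(s(g\om)^{-1}gs(\om)\big)$, $\D_\om=U(s(\om))\mb E$, and
\[
\Lambda_\om=r(s(\om))^{-1/2}(u_{s(\om)}\otimes I)\Lambda U(s(\om))^*.
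\]
Condition (K2) follows from \eqref{eq:seed}, and (K1), (K3), (K4) are immediate. So Theorem \ref{th:main}(a) applies.

(b) The elements of $\mc N$ are exactly the fields $gz\mapsto y(g,z)Ey(g,z)^*$ with $E$ commuting with $\pi$. The claim follows from Theorem \ref{th:ext} and (K2).

(c) Fix $\f\in\mb V$. Put $f(g)=\Theta U(g)^*\f$ and, where defined, $f_0(g)=\Lambda U(g)^*\f$. Comparing the two formulas for $\ip{\f}{\Gamma(I,X)U(k)\f}$, we find for each $k\in G$ that
\[
\ip{f_0(g)}{f_0(k^{-1}g)}=\ip{f(g)}{f(k^{-1}g)}\qquad\text{for a.a. }g .
\]
Thus $\|f_0\|=\|f\|$ almost everywhere and, by Fubini's theorem, $\ip{f_0(g)}{f_0(g')}=\ip{f(g)}{f(g')}$ for a.a.\ $(g,g')$. Hence $\int af\,dg\mapsto\int af_0\,dg$, $a\in C_c(G)$, extends to an isometry $J$ on a closed subspace containing $f(G)$. The continuous function $f_1=Jf$ equals $f_0$ almost everywhere. By \eqref{eq:seed} and continuity, $f_1(gh)=\delta_H(h)^{1/2}(u_h\otimes\pi(h))^*f_1(g)$ for all $g\in G$ and $h\in H$. We can therefore define
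\[
\Phi(xz,g)=\rho(x,z)^{-1/2}\big(u_x\otimes y(x,z)\big)f_1(g^{-1}x),\qquad x,g\in G .
\]
By (K2), $\Phi(\cdot,g)$ is a version of $WU(g)\f$ for each $g$.

For compact $Q\subset G$, the map $\om\mapsto\chi_{X_i}(\om)\Phi(\om,\cdot)|_Q$ is bounded and measurable, with values in the separable Banach space $C(Q;\K\otimes\ell^2)$. Apply the martingale theorem to it, for all $i$ and for countably many $Q$ covering $G$. Since $X_i\in\Sigma_m$ for large $m$, we obtain a set of $\om$ of full measure on which $\Lambda^\infty_\om U(g)\f=\Phi(\om,g)$ for all $g$ simultaneously. The point $gz$ lies in this set for a.a.\ $g$. For such $g$, equation \eqref{eq:F} shows that $F(g,z,\f)$ is the value of $f_1$ at the identity. So $\f\in\D_z$.
\end{proof}

\begin{rem}
Theorem \ref{th:trans} contains \cite[Theorem 6]{HP}, including the domain used there. In that setting $\delta_H=1$, and \eqref{eq:seed} implies the $H$-invariance condition of that theorem. The domain $\mb V$ in \cite{HP} is spanned by fields $\tau\mapsto\zeta(\tau)\otimes\xi(\tau)$ over the unitary dual for which $\int\|\zeta(\tau)\|\,\|\xi(\tau)\|\,d\mu_{\hat G}(\tau)$ is finite. By the Cauchy--Schwarz inequality, the map $\Theta$ constructed in \cite[Theorem 5]{HP} sends such a field to a vector whose norm is at most this integral. Dominated convergence then makes $g\mapsto\Theta U(g)^*\f$ continuous, and (c) gives $\mb V\subset\mb E$.
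\end{rem}

\subsection{Assembling instruments from orbits}

We say that $\Gamma\in\Ins$ is \emph{assembled from orbits} if there are a $\sigma$-finite measure space $(Z,\lambda)$, seeds $\Lambda_z$ at points $o_z\in\Om$, $z\in Z$, and a dense $U$-invariant subspace $\mb V\subset\V$ such that
\begin{equation}\label{eq:assembled}
\ip{\f}{\Gamma(b,X)\psi}=\int_Z\Gamma_{\Lambda_z}(b,X;\f,\psi)\,d\lambda(z)
\end{equation}
for all $\f,\psi\in\mb V$, $b\in\mc L(\K)$, and $X\in\Sigma$. The integrand is required to exist for a.a.\ $z$ and to be integrable, and the normalization of $\oint$ may depend on $z$. Different $o_z$ may lie on the same orbit.

\begin{theor}\label{th:orbits}
The following are equivalent.
\begin{itemize}
\item[(i)] There is a Borel set $Z\subset\Om$ that meets every orbit exactly once.
\item[(ii)] For all $U$ and $u$, every $\Gamma\in\Ins$ is assembled from orbits.
\end{itemize}
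In this case \eqref{eq:assembled} holds with the set $Z$ of {\rm(i)}, with $o_z=z$, and with $\mb V=\V$.
\end{theor}

\begin{proof}
Assume (i), and take a field for $\Gamma$ as in Theorem \ref{th:main}(b). The map $p:\Om\to Z$ with $p(\om)\in G\om$ has a Borel graph, so it is Borel. Disintegrate $\nu=\int_Z\nu_z\,d\lambda(z)$, where $\lambda=p_*\nu$ and $\nu_z$ is a probability measure concentrated on $Gz$. Let $S_z$ be the set of those $g$ for which
\[
\nu_z(gX)=\int_X\rho(g,\cdot)\,d\nu_z\qquad\text{for all }X\in\Sigma .
\]
It suffices to test this on a countable generating algebra, so $\{(g,z)\,|\,g\in S_z\}$ is Borel. Applying (K1) to the sets $X\cap p^{-1}(Z')$, with $Z'\subset Z$ Borel, shows that each $g$ belongs to $S_z$ for a.a.\ $z$. By Fubini's theorem, $S_z$ has full Haar measure for a.a.\ $z$, and then $S_zS_z=G$. The cocycle identity shows that $S_z$ is closed under products. Hence $S_z=G$ for a.a.\ $z$. Now Lemma \ref{le:orbit} with $\mu=\nu_z$ turns \eqref{eq:main} into \eqref{eq:assembled}. At the exceptional points we take the zero seed.

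Assume that (i) fails. By Burgess's theorem \cite{burgess} (see also \cite[Section 5.4]{gao}), the orbits cannot be separated by countably many invariant Borel sets. By the Glimm--Effros dichotomy for Borel equivalence relations \cite{HKL}, there is then a Borel injection $\{0,1\}^{\mb N}\to\Om$ under which two sequences land on the same orbit exactly when they eventually agree. Let $\mu_0$ be the image of the coin-tossing measure. It vanishes on every orbit, and it gives every invariant Borel set measure $0$ or $1$. Averaging its translates against a strictly positive probability density on $G$ gives a quasi-invariant probability measure $\mu$ with the same two properties.

Let $\K=\mb C$, and let $U$ be the unitary representation on $\V=L^2(\mu)$ associated with the action. It is strongly continuous \cite[Section A.6]{BHV}. Multiplication by $\chi_X$ defines a covariant observable $\ms M(X)$. Suppose that it has a representation \eqref{eq:assembled}. Restricting the integral to a measurable $Z'\subset Z$ defines operators $\ms M_{Z'}(X)$ which are additive in $X$ and satisfy $0\le\ms M_{Z'}(X)\le\ms M(X)$. Put $T=\ms M_{Z'}(\Om)$. Since $\ms M$ is projection valued,
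\[
\ms M_{Z'}(X)=T\ms M(X)=\ms M(X)T .
\]
So $T$ is multiplication by a bounded function $f$. By the invariance of $\oint$, the operator $T$ commutes with $U$. Lemma \ref{le:ess}, applied to $f(g\om)$, shows that $f$ has an invariant Borel version. Thus $T$ is a scalar.

Fix a unit vector $\f\in\mb V$, and put $m(X)=\ip{\f}{\ms M(X)\f}$ and $m_z(X)=\Gamma_{\Lambda_z}(1,X;\f,\f)$. We have shown that
\[
\int_{Z'}m_z(X)\,d\lambda(z)=m(X)\int_{Z'}m_z(\Om)\,d\lambda(z)
\]
for all $Z'$ and $X$. As $\Sigma$ is countably generated, $m_z=m_z(\Om)m$ for a.a.\ $z$. But $m_z$ is concentrated on one orbit, and $m$ vanishes on every orbit. So $m_z=0$ for a.a.\ $z$, which contradicts $m(\Om)=1$.
\end{proof}

For example, (i) holds for the Lorentz group acting on momentum space, and it fails for $\mb Z$ acting on the circle by an irrational rotation. Theorem \ref{th:main} covers both.

\subsection{Generalized quantum instruments}

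We turn to the setting of \cite[Section 6]{HP}. Let $\mc H$ be a Hilbert space and $\mb W$ a right $\mc L(\mc H)$-module on which $G$ acts by module automorphisms $v\mapsto gv$. Let $s_1$ be a non-zero invariant positive $\mc L(\mc H)$-sesquilinear form on $\mb W$, and let $\nu_0$ be a quasi-invariant $\sigma$-finite measure on $\Om$. A \emph{generalized covariant instrument} is a normal completely positive map $S$ from $\mc L(\K)\otimes L^\infty(\nu_0)$ to the $\mc L(\mc H)$-sesquilinear forms on $\mb W$ such that $S_{I\otimes1}=s_1$ and
\[
S_{u_gbu_g^*\otimes\chi_{gX}}(gv,gw)=S_{b\otimes\chi_X}(v,w).
\]

Let $\V$ now be the Hilbert space obtained from the algebraic tensor product $\mb W\otimes\mc H$ with $\ip{v\otimes\xi}{w\otimes\eta}=\ip{\xi}{s_1(v,w)\eta}$. We assume that $\V$ is separable and that the maps $g\mapsto s_1(v,gw)$ are weakly measurable. Both conditions hold under the assumptions of \cite[Proposition 6]{HP}. Then $U(g)(v\otimes\xi)=gv\otimes\xi$ defines a weakly measurable, hence strongly continuous, unitary representation.

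Let $\mb W_0$ consist of those $v$ with $v=vq$ for some finite-rank projection $q\in\mc L(\mc H)$. This is an invariant submodule. It is dense in the sense that
\[
s_1(v-vq,v-vq)=(I-q)s_1(v,v)(I-q)\to0
\]
$\sigma$-strongly as $q$ increases to $I$. The second part of the next corollary supplies the formula asked for in \cite[Section 8]{HP}. It relies on having a Kraus formula for all vectors, since $\mb W\otimes\mc H$ need not lie in $\D$.

\begin{cor}
For each generalized covariant instrument $S$ there is a covariant Kraus field on $\V$ such that
\[
\ip{\xi}{S_{b\otimes\chi_X}(v,w)\eta}=\int_X\ip{\Lambda_\om(v\otimes\xi)}{(b\otimes I)\Lambda_\om(w\otimes\eta)}\,d\nu(\om)
\]
for all $v,w\in\mb W$ and $\xi,\eta\in\mc H$. If $\Om=G/H$, there are $\mc L(\mc H)$-linear maps $\mathbf B_j:\mb W_0\to\mc L(\mc H;\K)$ such that, for all $v,w\in\mb W_0$, $b\in\mc L(\K)$, and $f\in L^\infty(\nu_0)$,
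\[
S_{b\otimes f}(v,w)=\oint_{G/H}f(gH)\sum_j\big(u_g\mathbf B_j(g^{-1}v)\big)^*\,b\,u_g\mathbf B_j(g^{-1}w)\,d\dot g .
\]
\end{cor}

\begin{proof}
By \cite[Proposition 3]{HP}, $S_{b\otimes\chi_X}(v,w)=(Yv)^*(b\otimes\ms F(X))(Yw)$, where $\ms F$ is a spectral measure on a Hilbert space $\mc H_0$ and $Y:\mb W\to\mc L(\mc H;\K\otimes\mc H_0)$ is a module map. The map $v\otimes\xi\mapsto(Yv)\xi$ extends to an isometry $J$ on $\V$. Thus $\Gamma(b,X)=J^*(b\otimes\ms F(X))J$ is an instrument, and it is covariant because $S$ is. Theorem \ref{th:main} gives the first claim.

For the second, extend the operators $\ms B_j$ of Theorem \ref{th:trans} linearly from $\mb E$ to $\V$ in any way, and put $(\mathbf B_jv)\xi=\ms B_j(v\otimes\xi)$. Since $va\otimes\xi=v\otimes a\xi$ in $\V$, these maps are $\mc L(\mc H)$-linear. If $v=vq$, then $\mathbf B_jv=(\mathbf B_jv)q$ is bounded. Choose $q$ with $v=vq$ and $w=wq$. Every term of the formula lies in the finite-dimensional space $q\mc L(\mc H)q$. For $f=\chi_X$, the matrix elements of the two sides agree by Theorem \ref{th:trans}(a), and the extension matters only on a null set of cosets. Uniform approximation by simple functions gives the general case.
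\end{proof}

\section{Groups that are not locally compact}\label{sec:polish}

Among closed groups of unitaries, a domain of the kind used in Theorem \ref{th:main} exists exactly for the locally compact ones.

\begin{prop}
Let $G$ be a closed subgroup of the unitary group of $\V$ in the strong topology. There is a faithful state $\sigma$ for which $\sigma^{1/2}\V$ is $G$-invariant if and only if $G$ is locally compact.
\end{prop}

\begin{proof}
The group $G$ is Polish. If it is locally compact, Lemma \ref{le:state} applies. Conversely, let $Q$ be the image of the closed unit ball under $\sigma^{1/2}$; it is norm compact. By the closed graph theorem, $G$ is the union of the closed sets
\[
G_m=\{g\in G\,|\,gQ\subset mQ,\ g^*Q\subset mQ\},\qquad m\in\mb N .
\]
The span of $Q$ is dense. By a diagonal argument, every sequence in $G_m$ therefore has a subsequence $(g_i)$ such that both $g_i$ and $g_i^*$ converge strongly. The two limits are mutually inverse isometries, so they are unitary and belong to $G_m$. Hence $G_m$ is compact. By Baire's theorem, some $G_m$ has an interior point.
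\end{proof}

One might still hope for a decomposition on some other domain. This can fail even for a transitive value space. Let $G$ be the Polish group of all permutations of $\mb N$, acting on $\V=\ell^2$ by $U(g)e_i=e_{g(i)}$. Let $\Om$ be the Polish space of dense linear orders without endpoints on $\mb N$. The group acts on $\Om$ continuously and, by Cantor's theorem, transitively. Our proof builds on the recovery of independent random variables from their order, as in an example of Tsankov presented in \cite[Section 4.3]{HLM}.

\begin{theor}\label{th:counter}
There is a covariant observable $\ms M$ on this space $\Om$ which is not defined by any covariant Kraus field. Nor are there a non-zero $U$-invariant subspace $\mb V$, a $\sigma$-finite measure $\nu$, numbers $\rho(g,\om)>0$, and positive quadratic forms $q_\om$ on $\mb V$ such that
\[
\ip{\f}{\ms M(X)\f}=\int_Xq_\om(\f)\,d\nu(\om),\qquad\rho(g,\om)\,q_{g\om}\big(U(g)\f\big)=q_\om(\f)
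\]
for all $\f\in\mb V$, $X$, $g$, and $\om$.
\end{theor}

\begin{proof}
Let $x_1,x_2,\ldots$ be independent standard Gaussian variables, and order $\mb N$ by declaring $i\prec j$ if $x_i<x_j$. This order belongs to $\Om$ almost surely, and its law $\mu$ is invariant. By the law of large numbers, $m^{-1}\#\{j\le m\,|\,j\prec i\}$ converges almost surely to the Gaussian distribution function evaluated at $x_i$. Thus $x_i$ is almost surely equal to a Borel function $a_i$ of the order. Under $\mu$, the $a_i$ are independent standard Gaussian variables, and for each $g$ we have $a_{g(i)}(g\om)=a_i(\om)$ almost everywhere. So $Je_i=a_i$ defines an equivariant isometry $J:\ell^2\to L^2(\mu)$, and $\ms M(X)=J^*\chi_XJ$ is a covariant observable.

Suppose that the forms $q_\om$ exist. A non-zero vector of $\mb V$ has two distinct coordinates, say the $i$th and the $j$th. Subtracting its image under the transposition $(i\,j)$ gives $e_i-e_j\in\mb V$. Hence $\f_k=e_1-e_k\in\mb V$ for $k=2,3$. The measures $q_\om(\f_k)\,d\nu(\om)$ and $(a_1-a_k)^2\,d\mu$ coincide. Therefore, for $\mu$-a.a.\ $\om$, both $q_\om(\f_k)$ are positive and
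\[
\frac{q_\om(\f_2)}{q_\om(\f_3)}=\frac{(a_1(\om)-a_2(\om))^2}{(a_1(\om)-a_3(\om))^2}.
\]
The left-hand side, where defined, is invariant under the subgroup fixing $1$, $2$, and $3$. By the back-and-forth argument, this subgroup has six orbits on $\Om$, one for each ordering of $\{1,2,3\}$. So the left-hand side takes at most six values. The distribution of the right-hand side has no atoms, which is a contradiction.

If a covariant Kraus field existed, the same argument would apply to $q_\om(\f_k)=\|\Lambda_\om\f_k\|^2$ on the set where $\f_2,\f_3\in\D_\om$. That set has full measure and is invariant under the same subgroup.
\end{proof}

With the discrete topology, this group is locally compact but not $\sigma$-compact. So $\sigma$-compactness cannot be omitted from Theorem \ref{th:main} either.

\section{Conclusions and discussion}

For $\sigma$-compact locally compact groups, the covariant instruments on separable Hilbert spaces are exactly those defined by covariant Kraus fields, whatever the value space. On a homogeneous space, the field is generated by one seed. This gives Holevo's formula \eqref{eq:intro} for all input vectors, with a modular factor when there is no invariant measure. Seeds on individual orbits suffice for all instruments precisely when the action has a Borel transversal.

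Two questions are left open. First, normalization appears as the condition (K4), just as it appears as a condition in \cite[Theorem 6]{HP}. For observables of unimodular type-I groups with compact stabilizer, \cite[Theorem 5]{HP} solves this condition by Plancherel theory, and we have not given such an explicit solution in general. Second, Theorem \ref{th:counter} rules out an extension to all Polish groups, but we do not know which Polish groups admit covariant Kraus fields for all their covariant instruments.

\section*{Appendix: A lemma on essential values}

Let $Y$ be a measurable space and $\mc E$ a separable Banach space, to which we adjoin an isolated point $*$. For a measurable $F:G\times Y\to\mc E\cup\{*\}$, let $Y_F$ be the set of those $x\in Y$ for which $F(\cdot,x)$ is Haar-almost everywhere equal to a constant in $\mc E$. We denote this constant by $\ess F(x)$. The following is the standard argument of \cite[Appendix B]{zimmer}, in the form needed above.

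\begin{lemma}\label{le:ess}
{\rm(a)} The set $Y_F$ and the function $\ess F$ are measurable.

{\rm(b)} Let $\mu$ be a $\sigma$-finite measure on $Y$ and let $f:Y\to\mc E$ be measurable. If, for each $g$, $F(g,\cdot)=f$ $\mu$-almost everywhere, then $Y_F$ has full measure and $\ess F=f$ almost everywhere.

{\rm(c)} Let $x\in Y_F$, $x'\in Y$, and $h\in G$. Suppose that $F(g,x')=\theta\big(F(gh,x)\big)$ whenever $F(gh,x)\ne*$, for some map $\theta$ with values in $\mc E$. Then $x'\in Y_F$ and $\ess F(x')=\theta(\ess F(x))$.
\end{lemma}

\begin{proof}
Since $G$ is $\sigma$-compact, there is a probability measure $\kappa$ equivalent to the Haar measure. Let $Y'$ be the set of those $x$ for which $F(\cdot,x)\ne*$ almost everywhere and $\int\|F(g,x)\|\,d\kappa(g)<\infty$. By Fubini's theorem, $Y'$ is measurable, and so is the function $m(x)=\int F(g,x)\,d\kappa(g)$ on $Y'$. Now
\[
Y_F=\Big\{x\in Y'\,\Big|\,\int_G\|F(g,x)-m(x)\|\,d\kappa(g)=0\Big\},
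\]
and $\ess F=m$ on this set. This proves (a). Part (b) is Fubini's theorem for the set $\{(g,x)\,|\,F(g,x)\ne f(x)\}$. Part (c) holds because right translations preserve Haar null sets.
\end{proof}

\end{document}
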